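\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\vspace{-1cm} A direct construction of dense graphs with sublinear Hadwiger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Answering questions of Mader and Thomason, Fox constructed dense graphs such that neither they nor their complements have a clique minor of linear size. His graphs are blow-ups of a small graph found by exhaustive search. We replace this by a simple adjacency rule on the digits of the integers $0,\ldots,N-1$. The analysis takes about a page, and improves the bound on the Hadwiger number from $O(N/\sqrt{\log\log\log N})$ to $O(N/(\log N)^{1/20})$. We also shorten the proof of Fox's estimates for the small graph.
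\end{abstract}

\section{Introduction}

A {\it clique minor} in a graph $G$ is a family of disjoint connected vertex sets, called {\it branch sets}, every two of which are joined by an edge. The {\it Hadwiger number} $h(G)$ is the largest size of such a family. Bollob\'as, Catlin, and Erd\H{o}s \cite{BCE} proved that almost all graphs on $N$ vertices have $h(G)=(1+o(1))N/\sqrt{\log N}$, where $\log$ denotes the base $2$ logarithm. By the work of Kostochka \cite{K} and Thomason \cite{Th84}, no graph of fixed positive edge density does better by more than a constant factor.

Mader asked for explicit dense graphs with $h(G)=o(N)$. Thomason \cite{Th00} showed that many familiar quasirandom graphs fail, and asked in addition for $h(\bar G)=o(N)$, where $\bar G$ is the complement. Fox \cite{Fox} solved both problems. Following him, we call a construction {\it explicit} if adjacency can be decided in time polynomial in $\log N$. His explicit graphs satisfy $\max(h(G),h(\bar G))=O(N/\sqrt{\log\log\log N})$, and the bound becomes $O(N/\sqrt{\log\log N})$ if time polynomial in $N$ is allowed.

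Fox's solution, the only earlier one we know of, has four steps. He bounds clique minors with small branch sets in a random graph, deduces a bound on a fractional relaxation of the Hadwiger number, transfers this bound to blow-ups, and searches through all small graphs for one to blow up. We give a solution which needs none of these steps. It uses the birthday estimate, Jensen's inequality, and the pigeonhole principle, applied to the following graph.

\begin{definition}\label{def}
Let $m<L$ and $N\geq L^L$ be positive integers. For an integer $x\geq 0$, let $x(u)$ be the digit of $x$ in position $u$ in base $L$, so that $x=\sum_{u\geq 0}x(u)L^u$. The {\it walk} of an ordered pair $(x,y)$ is the sequence $u_0,\ldots,u_m$ given by
$$u_0=0,\quad u_1=x(u_0),\quad u_2=y(u_1),\quad u_3=x(u_2),\quad\ldots$$
The graph $\Gamma(N,L,m)$ has vertex set $\{0,\ldots,N-1\}$. Distinct vertices $x,y$ are adjacent if the walk of $(x,y)$ and the walk of $(y,x)$ each have a repeated term.
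\end{definition}

\begin{theorem}\label{main}
Let $d$ be a sufficiently large integer and $N\geq 2^{d^{20}}$. Then $G=\Gamma(N,d^{19},d^{10})$ has at most $4e^{-d/2}N^2$ non-edges, and
$$\max(h(G),h(\bar G))\leq 2N/d.$$
\end{theorem}

Deciding an adjacency requires reading $2d^{10}$ digits. Taking $d=\lfloor(\log N)^{1/20}\rfloor$ thus gives, for every large $N$, an explicit graph of edge density $1-o(1)$ with $\max(h(G),h(\bar G))=O(N/(\log N)^{1/20})$. This solves the problems of Mader and Thomason and improves both of Fox's bounds. In the concluding remarks we show how to make the complement dense as well.

The walk in Definition \ref{def} is known in communication complexity as pointer chasing \cite{PS,NW}. Our analysis, in which two parties take turns and each reveals little about itself, is adapted from that setting and from the alternating extraction of Dziembowski and Pietrzak \cite{DP}; see also \cite{DW}. Closest in spirit is the work of Chattopadhyay, Goyal, and Li \cite{CGL}, who control many correlated runs of alternating extraction at once. We use no result from these papers, and know of no earlier application of their ideas to minors.

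Fox's theorems also describe the small graph which is blown up. To state this part, we recall two notions. The {\it complete blow-up} $G[r]$ replaces each vertex of $G$ by a clique of order $r$ and each edge by a complete bipartite graph. A {\it bramble} is a family of nonempty connected vertex sets, every two of which intersect or are joined by an edge. Call nonnegative weights on a family of vertex sets {\it admissible} if the sets containing any one vertex have total weight at most $1$. The {\it fractional Hadwiger number} $h_f(G)$, introduced by Seymour and independently by Fox (see \cite{Fox}), is the largest total weight of an admissibly weighted bramble.

\begin{theorem}[Fox]\label{seed}
Fix $0<p<1$ and put $b=1/(1-p)$. For each $0<\epsilon<1$ there is a graph $G$ on $n=b^{(1+o(1))\epsilon^{-2}}$ vertices, of edge density at least $p$, with $h_f(G)\leq\epsilon n$. If $p\geq 1/2$, then also $h_f(\bar G)\leq\epsilon n$. The graph can be found in time $\binom{M}{\lceil pM\rceil}^{1+o(1)}$, where $M=\binom n2$ and the $o(1)$ terms are as $\epsilon\to0$. Every $G[r]$ has edge density at least $p$ and Hadwiger number at most $\epsilon nr$. If $p\geq1/2$, the bound $\epsilon nr$ holds for its complement too.
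\end{theorem}

This combines Theorems 5 and 6 of \cite{Fox}, the latter being the case $p=1/2$.\footnote{Theorem 5 of \cite{Fox} is printed with $h_f(G)\leq\epsilon$ and with the exponent $\epsilon^{-2}+o(1)$. We read these as $\epsilon n$ and $(1+o(1))\epsilon^{-2}$, in agreement with its proof and with Theorem 6 there.} The sharp value of $n$ does not follow from our construction. We prove Theorem \ref{seed} in full by a condensed form of Fox's argument, and claim no new idea for it. The greedy lemma we use also gives, in one line, his inequality $h_f(G)\leq\sqrt{2h(G)n}$ without the factor $2$.

\begin{proposition}\label{frac}
Every graph $G$ on $n$ vertices satisfies $h_f(G)\leq\sqrt{h(G)n}$.
\end{proposition}

Complete graphs show that the constant is now best possible.

\vspace{0.1cm}
\noindent {\bf Organization:} Section \ref{walks} contains the whole proof of Theorem \ref{main}. Section \ref{fractional}, which is independent of it, proves Proposition \ref{frac} and Theorem \ref{seed}. The last section collects some remarks.

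\section{Dense graphs from alternating walks}\label{walks}

Fix $N,L,m$ as in Definition \ref{def} and an integer $d\geq2$. Write $V=\{0,\ldots,N-1\}$ and $D=\{0,\ldots,L-1\}$. The last $L$ digits of a vertex form a map $D\to D$, and each map arises from at most $\lceil N/L^L\rceil\leq 2N/L^L$ vertices. Hence, if $f:D\to D$ is a uniformly random map and $F$ is a nonnegative function on maps, then
\begin{equation}\label{compare}
\sum_{x\in V}F(x)\leq 2N\cdot\mathbb{E}F(f).
\end{equation}

The density of the graph comes from the birthday estimate.

\begin{lemma}\label{birthday}
The graph $\Gamma(N,L,m)$ has at most $4e^{-m^2/(2L)}N^2$ non-edges.
\end{lemma}
\begin{proof}
Consider the walk of two independent random maps. If $u_0,\ldots,u_{k-1}$ are distinct, then neither map has yet been evaluated at $u_{k-1}$, so $u_k$ is uniform in $D$. The walk therefore has no repeated term with probability $\prod_{k=1}^m(1-k/L)\leq e^{-m^2/(2L)}$. Applying (\ref{compare}) in each variable, at most $4e^{-m^2/(2L)}N^2$ ordered pairs of vertices have such a walk. Every non-edge gives at least one of these pairs.
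\end{proof}

We next show that in a large set of vertices, most digits are well spread. Call $T\subseteq D$ {\it thin} if $|T|\leq L/(4d^3)$. Call a position $u\in D$ {\it bad} for a nonempty set $X\subseteq V$ if there is a thin set $T$ such that $x(u)\in T$ for more than $|X|/(2d^2)$ vertices $x\in X$.

\begin{lemma}\label{bad}
At most $4d^2\ln(2N/|X|)$ positions are bad for $X$. If $|X|\geq N/d$, then none is.
\end{lemma}
\begin{proof}
Suppose there are $t$ bad positions $u$, with corresponding thin sets $T_u$. Let $Z(x)$ count those for which $x(u)\in T_u$. The average of $Z$ over $X$ is at least $t/(2d^2)$. By Jensen's inequality and (\ref{compare}),
$$e^{t/(2d^2)}\leq\frac1{|X|}\sum_{x\in X}e^{Z(x)}\leq\frac{2N}{|X|}\left(1+\frac{e-1}{4d^3}\right)^t\leq\frac{2N}{|X|}\,e^{t/(4d^2)},$$
which gives the first claim. For the second, (\ref{compare}) shows that at most $N/(2d^3)$ vertices of $V$ have $x(u)$ in a given thin set.
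\end{proof}

The main step is to find two small sets such that none of the walks from one to the other repeats. We build all these walks together, one term at a time. At each turn, one side steers them away from the positions already visited and from the positions which are bad for the other side. Put $Q=L^{2d^2}$.

\begin{lemma}\label{steer}
Suppose $L\geq36d^8m\ln L$. Let $\mathcal F$ be a family of at least $N/d$ disjoint nonempty subsets of $V$, each of size at most $d$. Then there are subfamilies $\mathcal A,\mathcal B\subseteq\mathcal F$, each of size at least $2N/Q^{m+1}$, such that the walk of $(x,y)$ has no repeated term whenever $x\in A\in\mathcal A$ and $y\in B\in\mathcal B$.
\end{lemma}
\begin{proof}
List the vertices of each $A\in\mathcal F$ as $A_1,\ldots,A_d$, with repetitions if needed. Say a position is bad for a subfamily $\mathcal A$ if it is bad for one of the $d$ sets $\{A_i:A\in\mathcal A\}$. By disjointness, each of these sets has exactly $|\mathcal A|$ elements.

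For $k=0,\ldots,m$ we find $\mathcal A,\mathcal B\subseteq\mathcal F$, each of size at least $2N/Q^{k+1}$, such that for all $1\leq i,j\leq d$:
\begin{enumerate}
\item[(i)] the terms $u^{ij}_0,\ldots,u^{ij}_k$ of the walk of $(A_i,B_j)$ are distinct, and do not depend on the choice of $A\in\mathcal A$ and $B\in\mathcal B$;
\item[(ii)] $u^{ij}_k$ is not bad for $\mathcal A$ if $k$ is even, and not bad for $\mathcal B$ if $k$ is odd.
\end{enumerate}
The case $k=m$ proves the lemma. For $k=0$ we may take $\mathcal A=\mathcal B=\mathcal F$, by the second part of Lemma \ref{bad}.

Suppose we have the families for some even $k<m$. (For odd $k$, exchange the roles of the two sides.) Let $T$ consist of the positions which are bad for $\mathcal B$ and the positions visited so far by the $d^2$ walks. This set is thin, as Lemma \ref{bad} gives
$$|T|\leq d\cdot4d^2\ln(Q^m)+d^2m\leq9d^5m\ln L\leq L/(4d^3).$$
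By (ii), for each $i,j$, at most $|\mathcal A|/(2d^2)$ sets $A\in\mathcal A$ have $A_i(u^{ij}_k)\in T$. So for at least half of the sets $A\in\mathcal A$, all $d^2$ digits $A_i(u^{ij}_k)$ lie outside $T$. By the pigeonhole principle, at least $|\mathcal A|/(2L^{d^2})\geq|\mathcal A|/Q$ of these sets agree on all $d^2$ digits. Replace $\mathcal A$ by this subfamily and leave $\mathcal B$ unchanged. The next terms $u^{ij}_{k+1}=A_i(u^{ij}_k)$ are now fixed and lie outside $T$, so (i) and (ii) hold for $k+1$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{main}:} Let $L=d^{19}$ and $m=d^{10}$. As $d$ is large, we have $L\geq36d^8m\ln L$ and $N\geq L^L\geq Q^{m+1}$. Lemma \ref{birthday} bounds the number of non-edges by $4e^{-d/2}N^2$. A clique minor of order $t$ in $\bar G$ uses at least $\binom t2$ of them, so $h(\bar G)\leq1+3e^{-d/4}N\leq2N/d$.

A clique minor in $G$ has at most $N/d$ branch sets of size greater than $d$. Suppose it has at least $N/d$ other branch sets. Applied to these, Lemma \ref{steer} gives families $\mathcal A,\mathcal B$ of size at least $2$. Choose distinct $A\in\mathcal A$ and $B\in\mathcal B$. No edge joins $A$ to $B$, a contradiction. Hence $h(G)\leq2N/d$. \qed

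\section{Bounds for the fractional Hadwiger number}\label{fractional}

Let $w$ be an admissible weighting of a family $\mathcal B$ of nonempty subsets of an $n$-element set. Summing over the $n$ elements gives
\begin{equation}\label{load}
\sum_{B\in\mathcal B}w(B)|B|\leq n.
\end{equation}
The only other fact we need is a standard greedy bound of Caro--Wei type.

\begin{lemma}\label{greedy}
The family $\mathcal B$ has at least $\sum_{B\in\mathcal B}w(B)/|B|$ pairwise disjoint members.
\end{lemma}
\begin{proof}
Select a smallest member $B_0$, discard all members meeting it, and repeat until none is left. The sets discarded in one step have total weight at most $|B_0|$ and each has size at least $|B_0|$. So each step lowers the sum by at most $1$.
\end{proof}

\noindent {\bf Proof of Proposition \ref{frac}:} Disjoint members of a bramble form a clique minor. So the Cauchy--Schwarz inequality, Lemma \ref{greedy}, and (\ref{load}) give
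$$\Big(\sum w(B)\Big)^2\leq\Big(\sum w(B)/|B|\Big)\Big(\sum w(B)|B|\Big)\leq h(G)n$$
for every admissibly weighted bramble. \qed

\vspace{0.2cm}
\noindent {\bf Proof of Theorem \ref{seed}:} We may assume $\epsilon$ is small. Put $d=\epsilon^{-1}+\epsilon$, $s=\lceil d^4b^{d^2}\rceil$, and $n=\lceil d^5s\rceil$, so that $n=\Theta(\epsilon^{-9}b^{\epsilon^{-2}})$. Call a graph on $n$ vertices {\it good} if any $s$ disjoint nonempty sets of size at most $d$ include two with no edge between them.

In an admissibly weighted bramble of a good graph $G$, the sets of size greater than $d$ have total weight at most $n/d$ by (\ref{load}). The others have total weight at most $ds$ by Lemma \ref{greedy}. Thus $h_f(G)\leq(d^{-1}+d^{-4})n\leq\epsilon n$.

Since $d\ln n=O(d^3)$, the random graph $G(n,p)$ fails to be good with probability at most
$$n^{ds}\big(1-b^{-d^2}\big)^{\binom s2}\leq e^{s(d\ln n-(d^4-1)/2)}\leq e^{-s}=o(1/n).$$
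If $p\geq1/2$, the same estimate holds for its complement. By Stirling's formula, $G(n,p)$ has exactly $\lceil pM\rceil$ edges with probability $\Theta(1/n)$. So some graph with this many edges is good, and has a good complement if $p\geq1/2$. We find one by trying all $\binom M{\lceil pM\rceil}=2^{\Theta(n^2)}$ candidates, each in time $n^{ds+O(1)}=2^{o(n^2)}$.

Finally, project each branch set of a clique minor in $G[r]$ to $G$ and give it weight $1/r$, adding the weights of equal projections. This is an admissibly weighted bramble, so $h(G[r])\leq rh_f(G)$. The same applies to $\bar G[r]$, which contains the complement of $G[r]$. Taking a complete blow-up does not lower the edge density. \qed

\section{Concluding remarks}

$\bullet$ The graph in Theorem \ref{main} has a sparse complement. Using two walk lengths makes both sides dense. Let $d$ be large, $L=d^{44}$, and $N=L^L$. Put $G_1=\Gamma(N,L,2d^{22})$ and $G_2=\Gamma(N,L,d^{35})$, so that $G_1\subseteq G_2$, and let $H$ consist of the edges of $G_2$ not in $G_1$. The product in the proof of Lemma \ref{birthday} tends to $e^{-2}$ for $G_1$ and to $0$ for $G_2$. So the edge density of $H$ lies between $e^{-2}-o(1)$ and $2e^{-2}+o(1)$.

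Lemma \ref{steer} applies to both graphs, and as before $h(H)\leq h(G_2)\leq2N/d$. Given a family $\mathcal F$ as in that lemma, it also provides $N^2e^{-O(d^{24}\ln d)}$ pairs of distinct members joined by no edge of $G_1$. Each of the at most $4e^{-d^{26}/2}N^2$ edges of $\bar G_2$ joins at most one such pair. Some pair is therefore joined by no edge of $\bar H=G_1\cup\bar G_2$, and so $h(\bar H)\leq2N/d$. Both Hadwiger numbers are thus $O(N/(\log N)^{1/45})$.

\vspace{0.1cm}

\noindent $\bullet$ By Proposition \ref{frac}, the graph in Theorem \ref{main} and its complement have fractional Hadwiger number at most $N\sqrt{2/d}$. So the random graph and the search in Theorem \ref{seed} are needed only to make the number of vertices as small as $b^{(1+o(1))\epsilon^{-2}}$.

\vspace{0.1cm}

\noindent $\bullet$ We have not optimized the exponent $1/20$. Fox \cite{Fox} asked for explicit dense graphs attaining the exponent $1/2$ of random graphs, and our argument does not reach this.

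\begin{thebibliography}{10}

\bibitem{BCE} B. Bollob\'as, P. A. Catlin, and P. Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, {\it European J. Combin.} {\bf 1} (1980), 195--199.

\bibitem{CGL} E. Chattopadhyay, V. Goyal, and X. Li, Non-malleable extractors and codes, with their many tampered extensions, {\it Proc. 48th STOC} (2016); arXiv:1505.00107.

\bibitem{DW} Y. Dodis and D. Wichs, Non-malleable extractors and symmetric key cryptography from weak secrets, {\it Proc. 41st STOC} (2009).

\bibitem{DP} S. Dziembowski and K. Pietrzak, Intrusion-resilient secret sharing, {\it Proc. 48th FOCS} (2007).

\bibitem{Fox} J. Fox, Constructing dense graphs with sublinear Hadwiger number, arXiv:1108.4953 (2011).

\bibitem{K} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, {\it Combinatorica} {\bf 4} (1984), 307--316.

\bibitem{NW} N. Nisan and A. Wigderson, Rounds in communication complexity revisited, {\it SIAM J. Comput.} {\bf 22} (1993), 211--219.

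\bibitem{PS} C. H. Papadimitriou and M. Sipser, Communication complexity, {\it J. Comput. System Sci.} {\bf 28} (1984), 260--269.

\bibitem{Th84} A. Thomason, An extremal function for contractions of graphs, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 95} (1984), 261--265.

\bibitem{Th00} A. Thomason, Complete minors in pseudorandom graphs, {\it Random Structures Algorithms} {\bf 17} (2000), 26--28.

\end{thebibliography}

\end{document}
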